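\documentclass[12pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{alem}{Lemma A.\!}
\def\ep{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\spn}{span}

\title{\bf Bayesian Doubly Robust Causal Inference\\ Requires a Saturated Outcome Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A doubly robust (DR) estimator of the average treatment effect tolerates a wrong outcome model as long as its propensity score model is right. Whether an ordinary Bayesian posterior can do the same has long been disputed, because a prior that links the two models lets the outcomes feed back into the propensity score. We characterize the priors for which it can. For binary or Gaussian outcomes and an analytic parametric propensity score model, the posterior has this property if and only if the support of the prior is invariant under adding every inverse-propensity covariate of the model. For logistic and probit propensity scores, the support must then contain every outcome regression. Thus a posterior is DR only when its outcome model cannot be wrong. The prior may be nonparametric and may link the two models in any way. We assume that it is fixed and that the posterior concentrates on Kullback--Leibler minimizers, which is automatic for discrete covariates. We further show that (i) without saturation, credible intervals have coverage tending to zero on an open set of laws arbitrarily close to the model; (ii) every prior has an order of robustness, an integer or infinity, determined by which derivatives of the clever covariate its support contains; and (iii) for Gaussian outcomes, even an unrestricted prior on the propensity score cannot make the effect consistent unless the whole regression is. We apply the results to joint models with propensity-based covariates and with nonparametric functions of the propensity score.
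\end{abstract}

\section{Introduction}

Confounding in an observational study can be removed by modeling either the outcome or the propensity score (Rosenbaum and Rubin, 1983). Doubly robust (DR) estimators of the average treatment effect (ATE) use both models and need only one to be right (Scharfstein et al., 1999; Bang and Robins, 2005). In particular, a correct logistic model for treatment protects against an arbitrarily poor model for the outcome.

It has proved difficult to obtain this protection from Bayes' theorem. If the two models have independent priors, the posterior of the outcome regression ignores the propensity score (Robins and Ritov, 1997). The natural response is to link them, by placing the propensity score inside the outcome model (McCandless et al., 2009) or through the prior. The outcomes then influence the posterior of the propensity score. This feedback can destroy the adjustment for confounding (Zigler et al., 2013).

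Previous work has mostly responded by leaving the ordinary posterior. Examples are cutting the feedback (McCandless et al., 2010), the Bayesian bootstrap (Saarela et al., 2016; Stephens et al., 2023), and data-dependent priors or posterior corrections (Ray and van der Vaart, 2020; Breunig et al., 2025; Yiu et al., 2025). Orihara et al.\ (2025) describe the choice between feedback and a valid posterior as a dilemma, and propose to couple two separate posteriors by entropic tilting. Behind these proposals is the belief that no joint model will do. Saarela et al.\ (2016) argue for this view, but the available evidence concerns independent priors or particular joint models. It leaves open whether a better link, perhaps a nonparametric one, could give a DR posterior.

In this manuscript, we answer that question for fixed priors with arbitrary dependence between the two models. Our main theorem is a necessary and sufficient condition on the support of the prior. For logistic and probit propensity scores it says
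\begin{quote}
\emph{the posterior of the ATE is consistent whenever the propensity score model is correct if and only if the outcome model is correct for every outcome regression.}
\end{quote}
So a posterior can be DR only in the trivial way. With $p$ binary covariates, for example, a frequentist obtains double robustness by adding one covariate to a regression. A Bayesian needs all $2^{p+1}$ cell means to be free. No smoothness, convexity or finite dimension is assumed for the support.

We also determine how close a restricted model can come. The asymptotic error in the ATE is of order $k+2$ in the error of the nuisance functions exactly when the support is invariant under the derivatives of the clever covariate up to order $k$. This identifies the covariates that reduce feedback bias, and shows that nothing else can replace them.

Section~\ref{sec:bg} gives notation and background. Section~\ref{sec:joint} defines joint Bayesian models and saturation, and Section~\ref{sec:theory} states the theorems. Sections~\ref{sec:app1} and~\ref{sec:app2} apply them to two families of models in use, and Section~\ref{sec:disc} concludes. Regularity conditions and proofs are in the Appendices.

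\section{Background}\label{sec:bg}

\subsection{Notations and the estimand}

The data $D_n$ are $n$ independent copies of $(Y,A,X)$, with outcome $Y$, binary treatment $A$ and covariates $X\in\R^p$ having law $Q$. Put $Z=(A,X)$, and let $\mu$ be the product of counting measure on $\{0,1\}$ and $Q$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, $\|\cdot\|_q$ for the $L^q(\mu)$ norm, and $\cF$ for the bounded measurable functions of $z=(a,x)$, modulo null sets.

Let $e(a,x)=\Pr(A=a\mid X=x)$ and $m(a,x)={\rm E}[Y\mid A=a,X=x]$. Under strong ignorability the ATE is
\begin{equation}\label{eq:ate}
\tau(m)=\int\{m(1,x)-m(0,x)\}\,dQ(x).
\end{equation}
The propensity score model is $\{e_\alpha:\alpha\in\cA\}$, with $\cA\subset\R^d$ open and connected. The \emph{logistic} and \emph{probit} models are $e_\alpha(1,x)=F(\alpha^\top w)$, with $w=(1,x^\top)^\top$, $\cA=\R^{p+1}$, and $F$ the logistic or normal distribution function. For these two models we assume that $X$ is bounded and not confined to a hyperplane. A superscript $0$ marks true values.

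\subsection{Doubly robust estimator}

The \emph{clever covariate} is
\[
h_\alpha(a,x)=\frac{2a-1}{e_\alpha(a,x)} .
\]
If the true propensity score is $e^0=e_{\alpha^0}$, then for any working regression $m$,
\begin{equation}\label{eq:id}
\tau(m^0)-\tau(m)=\la e^0(m^0-m),h_{\alpha^0}\ra={\rm E}\big[h_{\alpha^0}(Z)\{Y-m(Z)\}\big].
\end{equation}
Suppose that $\alpha^0$ is estimated from the treatments alone, and that $h_{\hat\alpha}$ is then included in a regression with canonical link. Its score equation makes the right side of \eqref{eq:id} vanish in the limit. The plug-in estimator is therefore DR (Scharfstein et al., 1999; Bang and Robins, 2005; van der Laan and Rubin, 2006).

\subsection{Bayesian approaches to doubly robust estimation}

A Bayesian who uses the same regression fits $\alpha$ and the regression coefficients together. If the outcome model is wrong, the limit $\bar\alpha$ of the posterior compromises between fitting the treatments and fitting the outcomes. The score equation then holds for $h_{\bar\alpha}$, whereas \eqref{eq:id} requires it for $h_{\alpha^0}$. One could try to repair this with further covariates, constraints, or a prior that links the parameters. The next section sets up a framework containing all such repairs.

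\section{Joint Bayesian models}\label{sec:joint}

\subsection{Priors and posteriors}

Given $Z=z$, the outcome has density proportional to $\exp\{y\eta(z)-b(\eta(z))\}$, so that $m=b'(\eta)$. We treat two cases.
\begin{itemize}
\item Binary outcomes: $b(u)=\log(1+\exp u)$. Every likelihood for a binary outcome has this form.
\item Gaussian outcomes with known variance, scaled to one: $b(u)=u^2/2$. Unknown variance is treated in Section~\ref{sec:gauss}.
\end{itemize}
A \emph{joint model} is any prior $\Pi$ on $\theta=(\alpha,\eta)\in\cA\times\cF$ that depends neither on $n$ nor on the data. Its posterior is
\begin{equation}\label{eq:post}
\Pi(d\theta\mid D_n)\propto\Pi(d\theta)\prod_{i=1}^n e_\alpha(Z_i)\exp\{Y_i\eta(Z_i)-b(\eta(Z_i))\}.
\end{equation}
An outcome model that contains the propensity score is simply a prior under which $\eta$ depends on $\alpha$. We write $\tau(\theta)=\tau(b'(\eta))$, so the analyst is allowed to know $Q$. The results also apply to any version of the effect that differs from $\tau(\theta)$ by $o(1)$ in posterior probability.

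A \emph{truth} is a point $\theta^0\in\cA\times\cF$, that is, a law for which the propensity score model is correct and the outcome regression is arbitrary. The posterior is \emph{consistent for the ATE} at $\theta^0$ if, for every $\ep>0$, $\Pi(|\tau(\theta)-\tau(\theta^0)|>\ep\mid D_n)\to0$ in probability under $\theta^0$. Consistency for $m$ is defined in the same way with $\|m-m^0\|$. Double robustness requires consistency for the ATE at every truth.

\subsection{Support and posterior concentration}

Let $K(\theta^0,\theta)$ be the Kullback--Leibler (KL) divergence from the law $\theta^0$ to the law $\theta$. Define
\[
\Delta(\theta^0)=\operatorname*{ess\,inf}_{\theta\sim\Pi}K(\theta^0,\theta),\qquad
\Theta=\{\theta^0\in\cA\times\cF:\Delta(\theta^0)=0\}.
\]
Thus $\Theta$ is the KL support of the prior, and $\Delta$ measures misspecification. Let $\cA_0$ be the support of the prior of $\alpha$. We call $\theta\in\Theta$ an \emph{$\ep$-minimizer} for $\theta^0$ if $K(\theta^0,\theta)\le\Delta(\theta^0)+\ep$. Exact minimizers need not exist or be unique.

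We use two conditions, stated in Appendix~A. Condition (C.1) says that the propensity score model is analytic and regular. It holds for the logistic and probit models with any prior. Condition (C.2) says that the posterior concentrates on $\ep$-minimizers. This is the usual behavior of a misspecified posterior (Berk, 1966; Kleijn and van der Vaart, 2006; Shalizi, 2009; Miller, 2021), and the following version suffices for our examples.

\begin{prp}\label{prp:conc}
Condition (C.2) holds for every prior if $Q$ has finite support. It also holds under the smoothness condition (C.3) of Appendix~A. Both statements remain true in the setting of Section~\ref{sec:gauss}, and for any true propensity score bounded away from $0$ and $1$.
\end{prp}

\subsection{Saturation}

Let $\cH$ be the set of bounded functions in the $L^2(\mu)$-closure of $\spn\{h_\alpha:\alpha\in\cA\}$. We say that $\Theta$ is \emph{saturated} if
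\[
(\alpha,\eta)\in\Theta\ \Longrightarrow\ (\alpha,\eta+g)\in\Theta\quad\text{for all }g\in\cH .
\]
For a multi-index $j$, let $\partial^jh_\alpha$ be the corresponding derivative in $\alpha$. For an integer $k\ge0$, we say that $\Theta$ is \emph{$k$-saturated} if
\[
(\alpha,\eta)\in\Theta\ \Longrightarrow\ (\alpha,\eta+s\,\partial^jh_\alpha)\in\Theta\quad\text{for all }s\in\R,\ |j|\le k .
\]
So $0$-saturation means that the model contains the clever covariate with a free coefficient. Although $\alpha$ has few coordinates, $\cH$ is usually as large as possible.

\begin{prp}\label{prp:dense}
For the logistic and probit models, $\cH=\cF$.
\end{prp}

\section{Theoretical Properties}\label{sec:theory}

\subsection{Characterization of double robustness}

\begin{thm}\label{thm:main}
Assume (C.1) and (C.2). The following are equivalent.
\begin{itemize}
\item[(a)] The posterior is consistent for the ATE at every truth.
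\item[(b)] $\Theta$ is saturated.
\end{itemize}
If $\cH=\cF$, as in the logistic and probit models, they are also equivalent to each of the following.
\begin{itemize}
\item[(c)] $\Theta=\cA_0\times\cF$.
\item[(d)] The posterior is consistent for the whole regression $m$ at every truth.
\end{itemize}
Suppose that (b) fails. Then for every $\delta>0$ there are $\ep>0$, a sign $\varsigma\in\{-1,1\}$, and a nonempty set $U$ of truths, open for $|\alpha|+\|\eta\|_\infty$, such that for all $\theta^0\in U$,
\[
\Delta(\theta^0)<\delta\quad\text{and}\quad
\Pi\big(\varsigma\{\tau(\theta)-\tau(\theta^0)\}>\ep\mid D_n\big)\to1\ \text{ in probability.}
\]
In particular, equal-tailed credible intervals of any fixed level have coverage tending to zero on $U$.
\end{thm}

The proof is in Appendix~B. The substance is that (a) implies (b), and the reason is as follows. Consistency near the model first forces the support to contain the clever covariate. The coefficient of that covariate is then free. By changing it, one can find truths at which the outcomes push the fitted $\alpha$ in a direction that causes bias, unless the support also contains the derivatives of the clever covariate. These have free coefficients in turn, and the argument repeats. Each repair of the feedback creates the need for the next.

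\begin{rem}\label{rem:other}\rm
Under (c), the posterior is also consistent for $m$ when the propensity score model is wrong, provided that (C.2) holds at that law. In the settings of Proposition~\ref{prp:conc}, with a logistic or probit model, conditions (a)--(d) are therefore equivalent to double robustness in its full two-sided sense.
\end{rem}

With discrete covariates, no assumption on the prior remains.

\begin{cor}\label{cor:finite}
Let $X$ take $N$ values, let the propensity score model be logistic or probit, and let $\Pi$ be any prior. The posterior is DR if and only if the support of $(\alpha,\eta)$ is $\cA_0\times\R^{2N}$. The same holds if $Q$ in \eqref{eq:ate} is replaced by the empirical distribution of the covariates.
\end{cor}

Under this support condition, the posterior would be consistent even if the treatment likelihood were deleted from \eqref{eq:post}. The propensity score model is never what secures consistency.

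\begin{rem}\rm
A known propensity score is the case $d=0$, where $\cH$ is spanned by one function. Theorem~\ref{thm:main} then says that including the clever covariate is necessary as well as sufficient. In the logistic and probit models, estimating the propensity score turns this one direction into all of $\cF$.
\end{rem}

\subsection{Order of robustness}

A model that is not DR may still reduce bias. Put $\dist(\theta,\theta^0)=|\alpha-\alpha^0|+\|m-m^0\|$. We call $\Pi$ \emph{robust of order $r$} if for every compact $\cB\subset\cA$ there is $C$ such that, for every truth with $\alpha^0\in\cB$ and every $\ep>0$,
\[
\Pi\big(|\tau(\theta)-\tau(\theta^0)|>C\dist(\theta,\theta^0)^r+\ep\ \big|\ D_n\big)\to0\quad\text{in probability.}
\]
Every prior is robust of order one.

\begin{thm}\label{thm:order}
Assume (C.1) and (C.2), and let $k\ge0$ be an integer. The following are equivalent:
\begin{itemize}
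\item[(i)] $\Theta$ is $k$-saturated;
\item[(ii)] $\Pi$ is robust of order $k+2$;
\item[(iii)] $\Pi$ is robust of some real order $r>k+1$.
\end{itemize}
In that case, $\dist(\theta,\theta^0)^{k+2}$ in (ii) may be replaced by $|\alpha-\alpha^0|^{k+1}\|m-m^0\|$.
\end{thm}

Hence the best order of a prior is a positive integer or infinity, and it is infinite exactly when the equivalent conditions of Theorem~\ref{thm:main} hold. The weights that the prior places on its support play no role.

\subsection{Unrestricted priors on the propensity score}\label{sec:gauss}

So far the prior on the propensity score has been confined to the model $\{e_\alpha\}$. One might hope to absorb the feedback in a larger, perhaps nonparametric, treatment model, or in the error variance. For Gaussian outcomes this does not help.

Let $\Pi$ now be any prior on triples $\theta=(e,m,\sigma)$, where $e$ is a propensity score with $\log e\in\cF$, $m\in\cF$, and $\sigma>0$. The likelihood is given by $A\mid X\sim e$ and $Y\mid Z\sim N(m(Z),\sigma^2)$. Fix $\sigma^0>0$, and let the truths be $(e_\alpha,m^0,\sigma^0)$ with $\alpha\in\cA$ and $m^0\in\cF$.

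\begin{thm}\label{thm:gauss}
Assume part (i) of (C.1), (C.2) at these truths, and $\cH=\cF$. The posterior is consistent for the ATE at every truth if and only if it is consistent for $m$ at every truth.
\end{thm}

\subsection{Comparison with existing results}

Robins and Ritov (1997) show that estimators that ignore a known propensity score cannot be uniformly consistent over unrestricted models. This applies to posteriors with independent priors; see also Robins et al.\ (2015). With a known propensity score, a prior that depends on it avoids their conclusion (Ritov et al., 2014). Theorem~\ref{thm:main} covers dependent priors and an estimated propensity score. It concerns consistency at fixed laws, and it applies even to finitely many covariate values.

The closest claim is that of Saarela et al.\ (2016), who argue that DR inference cannot come from the likelihood alone. They prove that the outcomes carry no information on the treatment parameters when the outcome model is correct, and they examine misspecified joint models by simulation. Zigler et al.\ (2013) and Stephens et al.\ (2023) also document feedback in specific models. Theorem~\ref{thm:main} proves a precise form of this claim and identifies all exceptions. Gustafson (2012) interprets DR estimators through a Bayesian compromise between a parametric and a saturated outcome model. Corollary~\ref{cor:finite} shows that the saturated component is indispensable.

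Ray and van der Vaart (2020) and Breunig et al.\ (2025) use the propensity score to weaken the smoothness needed for Bernstein--von Mises theorems. There the posterior learns the regression, so there is no conflict with our results. The tilt of Orihara et al.\ (2025) depends on the data. Their distribution is therefore not of the form \eqref{eq:post}, and our theorems do not apply to it. They do show that, for an unsaturated model, some departure from \eqref{eq:post} is necessary.

Our proof adapts two ideas from analysis. A closed set is invariant under a vector field that is orthogonal to its exterior normals (Bony, 1969; Brezis, 1970), and such invariance passes to Lie brackets (Bony, 1969). We work with KL divergence and approximate minimizers in infinite dimensions, and we prove what we need directly.

\section{Application 1: Propensity-Based Covariates}\label{sec:app1}

\subsection{Background}

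Many joint models have the form $\eta=\beta^\top z_\alpha$, where $z_\alpha$ is a vector of $L$ bounded covariates. These may include the propensity score, its strata, splines of it, or the clever covariate (McCandless et al., 2009; Zigler et al., 2013). Assume that $\alpha\mapsto z_\alpha$ is continuous in $L^2(\mu)$. Let $\cA_1$ be the set of $\alpha\in\cA_0$ at which $\dim\spn z_\alpha$ is largest.

\begin{prp}\label{prp:linear}
The set $\cA_1$ is relatively open in $\cA_0$ and has positive prior mass. If $(\alpha,\eta)\in\Theta$ and $\alpha\in\cA_1$, then $\eta\in\spn z_\alpha$.
\end{prp}

With a logistic or probit model and (C.2), no choice of covariates and prior is therefore DR if $L<\dim\cF$. Moreover, robustness of order $k+2$ requires $\spn z_\alpha$ to contain $\partial^jh_\alpha$, $|j|\le k$, for almost every $\alpha\in\cA_1$.

\subsection{Results}

Take the logistic model and nondegenerate normal priors on $(\alpha,\beta)$. Let $X$ have a density on $[0,1]^p$ bounded away from zero and infinity. For the covariates in the table below, (C.3) holds with $\zeta=1$ and $s>p$, and $\Theta$ is the closure of $\{(\alpha,\beta^\top z_\alpha)\}$. Theorem~\ref{thm:order} gives their exact orders.

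\begin{center}
\begin{tabular}{lc}\hline
Covariates added to $(1,a,x)$ & Order of robustness\\\hline
propensity score $e_\alpha(1,x)$ & $1$\\
clever covariate $h_\alpha$ & $2$\\
$\partial^jh_\alpha$ for all $|j|\le k$ & $k+2$\\\hline
\end{tabular}
\end{center}

The stated orders are attained because the invariances pass to the closure. To see that they are not exceeded, take $\alpha\in\cA_1$ with nonzero slope, and note that $h_\alpha(1,x)=1+\exp(-\alpha^\top w)$. This function is not in the span of the first row. The function $x_1^{k+1}\exp(-\alpha^\top w)$ is not in the span of the last row on $\{a=1\}$.

On $\{a=1\}$, the derivatives up to order $k\ge1$ span all $x^j\exp(-\alpha^\top w)$ with $|j|\le k$. Hence any model of this section that has order $k+2$ needs at least $\binom{p+k}{k}$ covariates, and $\binom{p+k+1}{k}$ are enough. In particular, adding the $p+1$ first derivatives to the clever covariate reduces the bias from second to third order with no cut in the feedback. The score equations of these derivatives also appear in the bias-reduced DR estimator of Vermeulen and Vansteelandt (2015).

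\section{Application 2: Nonparametric Functions of the Propensity Score}\label{sec:app2}

\subsection{Background}

A more flexible approach includes an unknown function of the propensity score in the outcome model (Zhang and Little, 2009). Such models have been fitted jointly with the propensity score, using Gaussian process priors, in survey sampling (Rafei et al., 2022). With the logistic model and $Q$ as above, consider
\begin{equation}\label{eq:gp}
\eta(a,x)=f_a(\alpha^\top w)+\sum_{i=1}^pf_{a,i}(x_i),\qquad p\ge2 .
\end{equation}
The functions have Gaussian process priors with infinitely differentiable paths, independent of $\alpha$. For bounded $\alpha$, the derivatives of $\eta$ have Gaussian tails, so (C.3) holds with $\zeta=1$ and $s>p$. At the true $\alpha$, the class \eqref{eq:gp} contains the clever covariate, which is the reason for expecting double robustness.

\subsection{Results}

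The joint posterior is not DR. Each function in \eqref{eq:gp} is annihilated by $(u^\top\nabla_x)\,\partial_{x_1}\partial_{x_2}$, where $u$ is a unit vector orthogonal to the slope of $\alpha$. By compactness of the sphere, every $L^1$ limit of such functions is annihilated, as a distribution, by one of these operators. The function $x_1x_2|x|^2$ is annihilated by none of them, so (c) of Theorem~\ref{thm:main} fails.

Consequently there is an open set of laws, all with a correct logistic propensity score, on which equal-tailed credible intervals for the ATE have coverage tending to zero. For Gaussian outcomes with unknown variance, the same function shows that the posterior is not consistent for $m$ at every truth. Theorem~\ref{thm:gauss} then gives inconsistency for the ATE at some truth.

\section{Discussion}\label{sec:disc}

We have characterized the joint models whose posterior for the ATE is protected by a correct propensity score model. For logistic and probit models, they are exactly those whose outcome model is never wrong. An analyst therefore has three options: use a prior of full support, accept a bias of finite order as described by Theorem~\ref{thm:order}, or depart from the ordinary posterior.

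The results have limits. The prior is fixed, so priors and learning rates that change with $n$ are not covered. Covariate models that share parameters with the outcome model are not covered either. For binary outcomes, the prior on the propensity score lies within the parametric model, and we do not claim an analogue of Theorem~\ref{thm:gauss}. Finally, saturation gives consistency only. Rates and coverage depend on how the prior spreads its mass over the support.

\appendix
\section{Regularity conditions}

Put $q=1$ for binary and $q=2$ for Gaussian outcomes. Give $\cA\times\cF$ the separable metric $|\alpha-\alpha'|+\|\eta-\eta'\|_q$. Priors are Borel, with jointly measurable versions of the random functions. In Section~\ref{sec:gauss} the metric is $\|\log e-\log e'\|_1+\|m-m'\|+|\sigma-\sigma'|$. Let $\kappa(\alpha,\alpha')=\la e_\alpha,\log(e_\alpha/e_{\alpha'})\ra$.

\begin{description}
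\item[C.1] (i) The map $\alpha\mapsto\log e_\alpha$ is real analytic from $\cA$ to $(\cF,\|\cdot\|_\infty)$. (ii) It is one-to-one, and the Fisher information $I(\alpha)$ is positive definite. (iii) The sets $\{\alpha'\in\cA_0:\kappa(\alpha,\alpha')\le M\}$ are compact for all $\alpha$ and $M$.
\item[C.2] For every truth $\theta^0$ and $\ep>0$, $\Pi(K(\theta^0,\theta)>\Delta(\theta^0)+\ep\mid D_n)\to0$ in probability.
\item[C.3] $Q$ has a density on $[0,1]^p$ bounded away from zero and infinity. Let $|f|_s$ be the largest supremum norm of a partial derivative of $f$ of order $s$ in $x$, with $|f|_s=\infty$ unless $f$ is $C^s$ in $x$. There are an integer $s\ge1$ and $0<\zeta<s/p$ such that, for every $M$,
\[
\frac1n\log\Pi\big(|\logit e|_s>n^\zeta\big)\to-\infty,\qquad
\frac1n\log\Pi\big(\|\logit e\|_1\le M,\ |\eta|_s>n^\zeta\big)\to-\infty .
\]
\end{description}
Condition (C.3) is only a sufficient condition for (C.2). For $s\ge2$ it places no restriction on terms that are linear in $x$.

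\section{Proofs}

The constants $c,C>0$ may change from line to line.

\subsection{Preliminary lemmas}

Let $G(u,v)=b(v)-b(u)-b'(u)(v-u)$. Then $K(\theta^0,\theta)=\kappa(\alpha^0,\alpha)+\la e^0,G(\eta^0,\eta)\ra$, and for any $\theta,\theta'$,
\begin{equation}\label{eq:three}
K(\theta^0,\theta)-K(\theta^0,\theta')
=\big\la e^0,\ \log(e_{\alpha'}/e_\alpha)+(m^0-m)(\eta'-\eta)-G(\eta,\eta')\big\ra .
\end{equation}

\begin{alem}\label{lem:G}
For real $u,v,t,t'$,
\begin{align}
&\tfrac12\{b'(u)-b'(v)\}^2\le G(u,v)\le\tfrac12(u-v)^2,\label{eq:G1}\\
&G(u+t,v+t')\le2\exp(|t|)\,G(u,v)+(t-t')^2.\label{eq:G2}
\end{align}
If $|t|\le1$, then with $G=G(u,v)$,
\begin{equation}\label{eq:G3}
\big|G(u+t,v)-G-t\{b'(u)-b'(v)\}\big|\le|t|\,G+Ct^2(1+G).
\end{equation}
\end{alem}

\begin{proof}
We have $0<b''\le1$, $|b'''|\le b''$, and
\[
G(u,v)=\int_u^v\{b'(y)-b'(u)\}\,dy=\int_u^v(v-y)b''(y)\,dy .
\]
This gives \eqref{eq:G1} and $G(u+t,v+t)\le\exp(|t|)G(u,v)$. By \eqref{eq:G1},
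\[
G(u,v+y)=G(u,v)+y\{b'(v)-b'(u)\}+G(v,v+y)\le2G(u,v)+y^2 ,
\]
and \eqref{eq:G2} follows. Next, $\partial_uG=b''(u)(u-v)$ differs from $b'(u)-b'(v)$ by $\int_u^v(v-y)b'''(y)dy$, which is at most $G$ in absolute value. Also $|\partial_u^2G|\le|\partial_uG|+1\le C(1+G)$. Taylor's formula and \eqref{eq:G2} give \eqref{eq:G3}.
\end{proof}

\begin{alem}\label{lem:supp}
Assume (C.1). For compact $\cB\subset\cA$,
\begin{equation}\label{eq:sep}
\kappa(\alpha,\alpha')\ge c\min(1,|\alpha-\alpha'|^2)\qquad(\alpha\in\cB,\ \alpha'\in\cA_0).
\end{equation}
The set $\Theta$ is the topological support of $\Pi$. Hence it is closed, $\Pi(\Theta)=1$, and $\Delta(\theta^0)=\inf_\Theta K(\theta^0,\cdot)$. On a subset of $\Theta$ where $K(\theta^0,\cdot)$ is bounded, $\alpha$ stays in a compact set, and $\|m\|$ and $\|\eta\|_q$ are bounded.
\end{alem}

\begin{proof}
The cross-entropies $\la e_\alpha,-\log e_{\alpha'}\ra$, $\alpha\in\cB$, agree up to constant factors. By (iii), all $\alpha'\in\cA_0$ with $\kappa(\alpha,\alpha')\le1$ for some $\alpha\in\cB$ therefore lie in one compact set. On that set, \eqref{eq:sep} follows from continuity and (ii).

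For binary outcomes and bounded $\eta^0$, $G(\eta^0,\eta)$ is comparable to $\min(|\eta-\eta^0|,|\eta-\eta^0|^2)$. For Gaussian outcomes it equals $(\eta-\eta^0)^2/2$. Thus $K(\theta^0,\cdot)$ is continuous, and $K(\theta^0,\theta)\to0$ with $\alpha\in\cA_0$ implies $\theta\to\theta^0$. The remaining claims follow.
\end{proof}

We also record a score inequality. Let $\theta=(\alpha,\eta)$ be an $\ep$-minimizer for $\theta^0$, and let $g\in\cF$ satisfy $(\alpha,\eta+sg)\in\Theta$ for all $s\in\R$. By \eqref{eq:three} and \eqref{eq:G1}, $s\la e^0(m^0-m),g\ra-s^2\|g\|_\infty^2/2\le\ep$ for all $s$. Hence
\begin{equation}\label{eq:score}
|\la e^0(m^0-m),g\ra|\le\|g\|_\infty\sqrt{2\ep}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:order}}

\emph{(i) implies (ii).} Let $\theta$ be an $\ep$-minimizer for a truth with $\alpha^0\in\cB$. Choose $r_0>0$ so that the closed $r_0$-neighborhood of $\cB$ lies in $\cA$. If $|\alpha-\alpha^0|\le r_0$, expand $h_{\alpha^0}$ around $\alpha$ to order $k$ in \eqref{eq:id}, and apply \eqref{eq:score} to each $\partial^jh_\alpha$. This gives
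\[
|\tau(\theta)-\tau(\theta^0)|\le C|\alpha-\alpha^0|^{k+1}\|m-m^0\|+C\sqrt\ep .
\]
If $|\alpha-\alpha^0|>r_0$, the same bound follows from $|\tau(\theta)-\tau(\theta^0)|\le\sqrt2\|m-m^0\|$. Now (C.2) gives (ii) and the last claim of the theorem.

It is clear that (ii) implies (iii). By (C.2), robustness of order $r$ implies the following deterministic property.

\begin{description}
\item[H$_r$] There is $\delta>0$ such that, for every compact $\cB\subset\cA$, there is $C$ as follows. For every truth with $\alpha^0\in\cB$ and $\Delta(\theta^0)<\delta$, every $\ep>0$ and each sign $\varsigma$, some $\ep$-minimizer $\theta$ satisfies $\varsigma\{\tau(\theta)-\tau(\theta^0)\}\le C\dist(\theta,\theta^0)^r+\ep$.
\end{description}

It remains to prove that
\begin{equation}\label{eq:goal}
\text{if H}_r\text{ holds with }r>k+1,\text{ then }\Theta\text{ is }k\text{-saturated.}
\end{equation}

Let $\theta^0$ be any truth. Let $\theta_l=(\alpha_l,\eta_l)$ be $\ep_l$-minimizers for it, where $\ep_l>0$ and $\ep_l\to0$. Put $\rho_l=e^0(m^0-m_l)$. By Lemma A.\ref{lem:supp}, along a subsequence $\alpha_l\to\bar\alpha\in\cA_0$ and $\rho_l\to\rho$ weakly in $L^2(\mu)$. We call $(\bar\alpha,\rho)$ a \emph{residual pair} for $\theta^0$, and put
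\[
\phi(\alpha)=\la\rho,h_\alpha\ra .
\]
We prove \eqref{eq:goal} by induction on $k$, alternating between the next two lemmas.

\begin{alem}\label{lem:key}
Assume {\rm H}$_r$ with $r>k+1$. If $k\ge1$, assume also that $\Theta$ is $(k-1)$-saturated. Then every residual pair satisfies $\partial^j\phi(\bar\alpha)=0$ for $|j|\le k$.
\end{alem}

\begin{proof}
By induction on $k$, the derivatives of order less than $k$ vanish. The Hessian of $\alpha'\mapsto\la e_\alpha,\log e_{\alpha'}\ra$ equals $-I(\bar\alpha)$ at $\alpha=\alpha'=\bar\alpha$. Fix a closed ball $\cB\subset\cA$ centered at $\bar\alpha$ such that this Hessian is at most $-c$ times the identity for all $\alpha,\alpha'\in\cB$. Below, $l$ is large, and constants do not depend on $l$, $t$ or $\theta'$.

\emph{Step 1: a normal inequality.} Since $\theta_l$ is an $\ep_l$-minimizer, \eqref{eq:three} gives, for all $\theta'\in\Theta$,
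\[
\la e^0,\log(e_{\alpha'}/e_{\alpha_l})\ra+\la\rho_l,\eta'-\eta_l\ra\le\la e^0,G(\eta_l,\eta')\ra+\ep_l .
\]
Put $v_l=\la e^0,\nabla\log e_{\alpha_l}\ra$, which converges to some $v\in\R^d$. For $\theta'\in\Theta$ with $\alpha'\in\cB$, Taylor's formula yields
\begin{equation}\label{eq:n1}
v_l^\top(\alpha'-\alpha_l)+\la\rho_l,\eta'-\eta_l\ra\le C\big\{|\alpha'-\alpha_l|^2+\|G(\eta_l,\eta')\|_1\big\}+\ep_l .
\end{equation}

\emph{Step 2: moving along the support.} Fix real numbers $\lambda_j$, and put $g_\alpha=\sum_{|j|=k-1}\lambda_j\partial^jh_\alpha$. For $k=0$, put $g_\alpha=0$. By $(k-1)$-saturation, $\tilde\theta_l=(\alpha_l,\tilde\eta_l)$ with $\tilde\eta_l=\eta_l+g_{\alpha_l}$ lies in $\Theta$. Also $(\alpha',\eta'-g_{\alpha'})\in\Theta$ whenever $\theta'\in\Theta$. We apply \eqref{eq:n1} to this last point. On the left,
\[
\la\rho_l,\eta'-g_{\alpha'}-\eta_l\ra=\la\rho_l,\eta'-\tilde\eta_l\ra-\la\rho_l,\nabla g_{\alpha_l}\ra^\top(\alpha'-\alpha_l)+O(|\alpha'-\alpha_l|^2).
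\]
On the right, \eqref{eq:G2} gives $G(\eta_l,\eta'-g_{\alpha'})\le CG(\tilde\eta_l,\eta')+C|\alpha'-\alpha_l|^2$. Write
\[
N_l(\theta')=|\alpha'-\alpha_l|^2+\|G(\tilde\eta_l,\eta')\|_1,\qquad \tilde v_l=v_l-\la\rho_l,\nabla g_{\alpha_l}\ra .
\]
We obtain, for $\theta'\in\Theta$ with $\alpha'\in\cB$,
\begin{equation}\label{eq:n2}
\tilde v_l^\top(\alpha'-\alpha_l)+\la\rho_l,\eta'-\tilde\eta_l\ra\le CN_l(\theta')+\ep_l .
\end{equation}
Moreover,
\begin{equation}\label{eq:vt}
\tilde v_l\to\tilde v=v-\sum_{|j|=k-1}\lambda_j\nabla\partial^j\phi(\bar\alpha).
\end{equation}

\emph{Step 3: a family of truths.} The map $\alpha\mapsto\la e_\alpha,\nabla\log e_{\alpha_l}\ra$ vanishes at $\alpha_l$ and has derivative $I(\alpha_l)$ there. By the implicit function theorem, for all small $t>0$, uniformly in $l$, there is $\alpha_{l,t}=\alpha_l+O(t)$ such that $e_{l,t}=e_{\alpha_{l,t}}$ satisfies
\begin{equation}\label{eq:ift}
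\la e_{l,t},\nabla\log e_{\alpha_l}\ra=t\tilde v_l .
\end{equation}
It depends smoothly on $(\alpha_l,t\tilde v_l)$. As $l\to\infty$ it therefore converges to some
\[
\alpha(t)=\bar\alpha+tI(\bar\alpha)^{-1}\tilde v+O(t^2).
\]
Let $\tilde m_l=b'(\tilde\eta_l)$, and let $\theta_{l,t}$ have propensity parameter $\alpha_{l,t}$ and regression
\[
m_{l,t}=\tilde m_l+t\rho_l/e_{l,t}.
\]
We claim that, for small $t$, $\theta_{l,t}$ is a truth and
\begin{equation}\label{eq:close}
K(\theta_{l,t},\tilde\theta_l)\le Ct,\qquad\dist(\theta_{l,t},\tilde\theta_l)\le Ct .
\end{equation}
For Gaussian outcomes this is immediate, since each $\rho_l$ is a bounded function and $\sup_l\|\rho_l\|<\infty$.

For binary outcomes, $-m_l\le\rho_l\le1-m_l$. Since $g_{\alpha_l}$ is uniformly bounded, $m_l\le C\tilde m_l$ and $1-m_l\le C(1-\tilde m_l)$. So there is $t_0>0$ such that
\[
\tfrac12\tilde m_l\le\tilde m_l+t'\rho_l/e_{l,t}\le1-\tfrac12(1-\tilde m_l)\qquad(0\le t'\le t_0).
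\]
Hence $\logit m_{l,t}$ is bounded for $t\le t_0$. The KL divergence from a Bernoulli law to the one with mean $\tilde m_l$ is convex in its first argument, vanishes at $\tilde m_l$, and is at most $|\tilde\eta_l|+\log2$. At $m_{l,t}$ it is thus at most $(t/t_0)(|\tilde\eta_l|+\log2)$. As $\|\tilde\eta_l\|_1$ is bounded, \eqref{eq:close} follows.

\emph{Step 4: their minimizers.} Let $\theta'$ be an $\ep_l$-minimizer for $\theta_{l,t}$. By \eqref{eq:close}, $\kappa(\alpha_{l,t},\alpha')\le Ct+\ep_l$. For small $t$ and large $l$, \eqref{eq:sep} then forces $\alpha'\in\cB$. Using \eqref{eq:three}, then \eqref{eq:ift} and the choice of $\cB$, and then \eqref{eq:n2}, we get
\begin{align*}
-\ep_l&\le K(\theta_{l,t},\tilde\theta_l)-K(\theta_{l,t},\theta')\\
&=\la e_{l,t},\log(e_{\alpha'}/e_{\alpha_l})\ra+t\la\rho_l,\eta'-\tilde\eta_l\ra-\la e_{l,t},G(\tilde\eta_l,\eta')\ra\\
&\le t\big\{\tilde v_l^\top(\alpha'-\alpha_l)+\la\rho_l,\eta'-\tilde\eta_l\ra\big\}-cN_l(\theta')\\
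&\le(Ct-c)N_l(\theta')+t\ep_l .
\end{align*}
For small $t$ this gives $N_l(\theta')\le C\ep_l$. By \eqref{eq:G1},
\begin{equation}\label{eq:pin}
\dist(\theta',\tilde\theta_l)\le C\sqrt{\ep_l}\quad\text{for every $\ep_l$-minimizer $\theta'$ for }\theta_{l,t}.
\end{equation}

\emph{Step 5: using robustness.} By construction,
\[
\tau(\theta_{l,t})-\tau(\tilde\theta_l)=t\la\rho_l,h_{\alpha_{l,t}}\ra .
\]
For small $t$, \eqref{eq:close} gives $\Delta(\theta_{l,t})<\delta$. Apply H$_r$ at $\theta_{l,t}$ with both signs. With \eqref{eq:close} and \eqref{eq:pin}, this gives
\[
t\,|\la\rho_l,h_{\alpha_{l,t}}\ra|\le C(t+\sqrt{\ep_l})^r+C\sqrt{\ep_l}.
\]
Letting $l\to\infty$ with $t$ fixed, we find $|\phi(\alpha(t))|\le Ct^{r-1}=o(t^k)$. Let
\[
T(u)=\sum_{|j|=k}\partial^j\phi(\bar\alpha)\,u^j/j! .
\]
The lower derivatives of $\phi$ vanish at $\bar\alpha$, so $\phi(\alpha(t))=t^kT(I(\bar\alpha)^{-1}\tilde v)+O(t^{k+1})$. Therefore
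\begin{equation}\label{eq:T}
T\big(I(\bar\alpha)^{-1}\tilde v\big)=0 .
\end{equation}

\emph{Step 6: the polynomial vanishes.} For $k=0$, \eqref{eq:T} is the assertion. For $k\ge1$, let
\[
W=\spn\{\nabla\partial^j\phi(\bar\alpha):|j|=k-1\}\subset\R^d .
\]
The $\lambda_j$ were arbitrary, so by \eqref{eq:vt} and \eqref{eq:T}, $T$ vanishes on $I(\bar\alpha)^{-1}(v+W)$. If $u\in W^\perp$, then $u^\top\nabla T$ is a homogeneous polynomial of degree $k-1$ whose derivatives of order $k-1$ are $u^\top\nabla\partial^j\phi(\bar\alpha)=0$. Thus $T$ is invariant under translation by $W^\perp$. Positive definiteness gives $I(\bar\alpha)^{-1}W\oplus W^\perp=\R^d$. Hence $T\equiv0$.
\end{proof}

\begin{alem}\label{lem:flow}
Suppose that $\partial^j\phi(\bar\alpha)=0$, $|j|\le k$, for every residual pair of every truth. Then $\Theta$ is $k$-saturated.
\end{alem}

\begin{proof}
Fix $(\alpha,\eta)\in\Theta$, $|j|\le k$, $g=\pm\partial^jh_\alpha$ and $S>0$. Put $\theta^s=(\alpha,\eta+sg)$ and $f(s)=\Delta(\theta^s)$. Then $f(0)=0$, and $f$ is bounded on $[0,S]$.

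Let $(\bar\alpha,\rho)$ be a residual pair for $\theta^s$, arising from a sequence $\theta_l$. By (C.1)(iii), $\bar\alpha$ lies in a compact set that does not depend on $s\in[0,S]$. By \eqref{eq:sep} and \eqref{eq:G1}, $|\alpha-\bar\alpha|^2\le Cf(s)$ and $\|\rho\|^2\le2f(s)$. Therefore
\[
|\la\rho,g\ra|=|\la\rho,\partial^jh_\alpha-\partial^jh_{\bar\alpha}\ra|\le C\|\rho\|\,|\alpha-\bar\alpha|\le Cf(s).
\]
For small $u>0$, \eqref{eq:G3} now gives
\[
f(s+u)\le\limsup_lK(\theta^{s+u},\theta_l)\le f(s)+u\la\rho,g\ra+Cuf(s)+Cu^2\le(1+Cu)f(s)+Cu^2 .
\]
Take $u=S/J$ and iterate $J$ times. This gives $f(S)\le CSu\exp(CS)$, which tends to zero as $J\to\infty$. Hence $\theta^S\in\Theta$.
\end{proof}

Applying the two lemmas in turn for orders $0,1,\dots,k$ proves \eqref{eq:goal}, and hence Theorem~\ref{thm:order}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:finite}}

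Suppose that $\rho\in L^2(\mu)$ is orthogonal to all $\partial^jh_\alpha$ at one point $\alpha$. Then the analytic function $\alpha'\mapsto\la\rho,h_{\alpha'}\ra$ vanishes on the connected set $\cA$. Thus
\begin{equation}\label{eq:span}
\text{for every $\alpha$, the closure of }\spn_j\{\partial^jh_\alpha\}\text{ in $L^2(\mu)$ contains }\cH .
\end{equation}
Conversely, each $\partial^jh_\alpha$ is a uniform limit of finite differences and so belongs to $\cH$. Since $\Theta$ is closed, it is saturated if and only if it is $k$-saturated for every $k$.

If (b) holds, apply \eqref{eq:score} with $g=h_{\alpha^0}$. By \eqref{eq:id}, every $\ep$-minimizer satisfies $|\tau(\theta)-\tau(\theta^0)|\le\|h_{\alpha^0}\|_\infty\sqrt{2\ep}$. So (C.2) gives (a).

If (b) fails, then $\Theta$ is not $k$-saturated for some $k$, and H$_{k+2}$ fails by \eqref{eq:goal}. Given $\delta>0$, there are therefore a truth $\theta^1$ with $\Delta(\theta^1)<\delta$, a sign $\varsigma$ and $\ep>0$ such that
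\[
\varsigma\{\tau(\theta)-\tau(\theta^1)\}>2\ep\quad\text{for every $2\ep$-minimizer $\theta$ for }\theta^1 .
\]
Suppose that $|\alpha^0-\alpha^1|+\|\eta^0-\eta^1\|_\infty\le u$ with $u$ small. Then $e^0/e^1=1+O(u)$ uniformly. Since $-\log e_\alpha$ and $G$ are nonnegative, \eqref{eq:G1} and \eqref{eq:G3} give
\[
|K(\theta^0,\theta)-K(\theta^1,\theta)|\le Cu\{1+K(\theta^1,\theta)\}\quad\text{for all }\theta .
\]
For small enough $u$, it follows that $\Delta(\theta^0)<\delta$, that $|\tau(\theta^0)-\tau(\theta^1)|<\ep$, and that every $\ep$-minimizer for $\theta^0$ is a $2\ep$-minimizer for $\theta^1$. Now (C.2) proves the final part of the theorem. In particular, (a) fails.

Let $\cH=\cF$. Then (b) says that $\Theta$ is the product of $\cF$ and a closed subset of $\cA_0$ of full prior mass, which is (c). Under (c), compare an $\ep$-minimizer $(\alpha,\eta)$ with $(\alpha,\eta^0)\in\Theta$. This gives $\la e^0,G(\eta^0,\eta)\ra\le\ep$, so (d) follows from \eqref{eq:G1} and (C.2). The comparison does not use that $e^0$ belongs to the model, which proves Remark~\ref{rem:other}. Finally, (d) implies (a).

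Corollary~\ref{cor:finite} follows from Theorem~\ref{thm:main}, Remark~\ref{rem:other} and Propositions~\ref{prp:conc} and~\ref{prp:dense}. For its last sentence, $m$ is uniformly bounded over $1$-minimizers when $Q$ has finite support. Replacing $Q$ by the empirical distribution therefore changes $\tau(\theta)$ by $o(1)$ in posterior probability.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:gauss}}

Consistency for $m$ implies consistency for the ATE, so assume the latter. For a truth $(e_\alpha,m,\sigma^0)$ and a parameter $\theta=(\bar e,\bar m,\sigma)$, put
\[
R(\alpha,m;\theta)=\Big\la e_\alpha,\ -\log\bar e+\log\frac\sigma{\sigma^0}+\frac{(\sigma^0)^2+(m-\bar m)^2}{2\sigma^2}\Big\ra .
\]
This is the KL divergence up to a function of $\alpha$, and it is continuous in $\theta$. Let $V(\alpha,m)$ be its infimum over the support of $\Pi$, which equals its essential infimum. For $g\in\cF$,
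\begin{equation}\label{eq:quad}
R(\alpha,m+g;\theta)=R(\alpha,m;\theta)+\sigma^{-2}\la e_\alpha g,m-\bar m\ra+\tfrac12\sigma^{-2}\la e_\alpha,g^2\ra .
\end{equation}
Where $R$ is bounded, $\sigma$, $1/\sigma$ and $\|m-\bar m\|$ are bounded. Hence $V(\alpha,\cdot)$ is Lipschitz on $L^2$-bounded subsets of $\cF$.

By consistency and (C.2), each truth has a minimizing sequence along which $\tau(\bar m)\to\tau(m)$. Take $g=sh_\alpha$ in \eqref{eq:quad}. By \eqref{eq:id}, the linear term tends to zero along this sequence. So $V(\alpha,m+sh_\alpha)\le V(\alpha,m)+Cs^2$, with $C$ locally bounded in $m$. Applying this at every point of the line shows that $s\mapsto V(\alpha,m+sh_\alpha)$ has derivative zero. Therefore
\begin{equation}\label{eq:shear}
V(\alpha,m+sh_\alpha)=V(\alpha,m)\quad\text{for all }\alpha,m,s .
\end{equation}

The function paired with $e_\alpha$ in $R$ is positive. With $u=\|\log e_\alpha-\log e_{\alpha'}\|_\infty$, it follows that $V(\alpha,m)\le\exp(u)V(\alpha',m)$ for all $m$, and likewise with $\alpha$ and $\alpha'$ exchanged. Using \eqref{eq:shear} at $\alpha'$,
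\[
V(\alpha,m+sh_{\alpha'})\le\exp(u)\,V(\alpha',m)\le\exp(2u)\,V(\alpha,m).
\]
The factor does not depend on $s$ or $m$. Iterating, for any $\alpha_1,\dots,\alpha_J$ and any real $s_1,\dots,s_J$,
\[
V\Big(\alpha,m+\sum_{i=1}^Js_ih_{\alpha_i}\Big)\le\exp\Big(2\sum_{i=1}^J\|\log e_\alpha-\log e_{\alpha_i}\|_\infty\Big)V(\alpha,m).
\]
Choose finite differences that converge to $s\,\partial^jh_\alpha$, with $J$ fixed and all $\alpha_i\to\alpha$. We get $V(\alpha,m+s\,\partial^jh_\alpha)\le V(\alpha,m)$ for all $s$ and $m$, and hence equality. By \eqref{eq:span}, $\cH=\cF$ and continuity, $V(\alpha,\cdot)$ is constant.

Finally, let $\theta$ be an $\ep$-minimizer for $(e_\alpha,m,\sigma^0)$, with $\ep\le1$. Then
\[
V(\alpha,m)=V(\alpha,\bar m)\le R(\alpha,\bar m;\theta)\le V(\alpha,m)+\ep-\frac{\la e_\alpha,(m-\bar m)^2\ra}{2\sigma^2}.
\]
So $\|m-\bar m\|^2\le C\ep$, and (C.2) gives consistency for $m$.\hfill$\square$

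\subsection{Proof of Proposition \ref{prp:conc}}

Let $P$ be the true law and $P_n$ the empirical law. Write the negative log-likelihood as $\ell_\theta=\ell^A+\ell^Y$, with $\ell^A=-\log e$. For binary outcomes $\ell^Y=b(\eta)-y\eta$. For Gaussian outcomes $\ell^Y=\log(\sigma/\sigma^0)+(y-m)^2/(2\sigma^2)$, where $\sigma=\sigma^0=1$ if the variance is known. Let $V$ be the essential infimum of $P\ell_\theta$.

Apply Jensen's inequality on $\{P\ell_\theta\le V+\ep/8\}$, and then the law of large numbers. With probability tending to one,
\begin{equation}\label{eq:den}
\int\exp(-nP_n\ell_\theta)\,d\Pi\ge\exp\{-n(V+\ep/4)\}.
\end{equation}
Suppose that sets $S_n$ satisfy, for every $\delta>0$ and with probability tending to one,
\begin{equation}\label{eq:lln}
P_n\ell_\theta\ge(1-\delta)P\ell_\theta-\delta\quad\text{for all }\theta\in S_n .
\end{equation}
Then $P_n\ell_\theta\ge V+\ep/2$ on $S_n\cap\{P\ell_\theta>V+\ep\}$ if $\delta$ is small. By \eqref{eq:den}, this set has posterior mass tending to zero.

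It suffices to prove a bound of the form \eqref{eq:lln} for the binary losses and for $(y-m)^2$ separately. Indeed, $P(y-m)^2\ge(\sigma^0)^2$ makes the bound for $(y-m)^2$ purely multiplicative. With $u=P(y-m)^2/\sigma^2$ we also have $P\ell^Y\ge(u-\log u)/2\ge u/4$, so the bound passes to $\ell^Y$ uniformly in $\sigma$.

\emph{Finite support.} Take $S_n$ to be the whole space. The binary losses are nonnegative functions on a finite set, on which $P_n\ge(1-\delta)P$ with probability tending to one. For the squared loss, use the convergence of the frequency, mean and variance of $Y$ in each cell.

\emph{Condition (C.3).} Let $S_n=\{|\logit e|_s\le n^\zeta,\ |\eta|_s\le n^\zeta\}$. We treat the outcome loss; the treatment loss is the same, with $A$ as a binary response. Choose $\gamma$ with $\zeta/s<\gamma<1/p$. Divide each treatment arm into equal cubes $E$ with side of order $n^{-\gamma}$. On $S_n$, $\eta$ is uniformly within $O(n^{\zeta-\gamma s})=o(1)$ of a function $f$ that is a polynomial of degree less than $s$ on each cube. Replacing $\eta$ by $f$ changes the binary or squared loss by at most $o(1)$ times one plus the loss.

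Let $r_E=\sup_E|f|$. After rescaling $E$ to the unit cube, the functions $b(f)/(1+r_E^q)$ form a fixed class that is totally bounded in the supremum norm. In the binary case this follows from $|b(f)-\max(f,0)|\le\log2$. The functions $yf/(1+r_E^q)$ are bounded linear combinations of finitely many functions $y\,x^j$. Since $nP(E)\ge cn^{1-\gamma p}$, Bernstein's inequality for a finite net and a union bound over the cubes give, with probability tending to one,
\[
\big|(P_n-P)1_E\{b(f)-yf\}\big|\le\delta P(E)(1+r_E^q)\quad\text{for all }E\text{ and }f .
\]
Equivalence of norms on polynomials gives $P(E)r_E^q\le CP(1_E|f|^q)$. Moreover $P|f|^q$ is at most a constant times one plus the expected loss. Summing over $E$, and applying the law of large numbers to $y^2$ in the Gaussian case, proves \eqref{eq:lln}.

It remains to treat the complement of $S_n$. Likelihood ratios with respect to $P$ have mean one. By Markov's inequality and \eqref{eq:den}, the two sets in (C.3) therefore have posterior mass tending to zero. What is left lies in $\{|\logit e|_s\le n^\zeta,\ \|\logit e\|_1>M\}$. There the bound for the treatment loss gives $P_n\ell^A\ge cM-1$. The prior integral of the outcome likelihood ratio is bounded in probability. By \eqref{eq:den}, this set is negligible for large $M$.\hfill$\square$

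\subsection{Proofs of Propositions \ref{prp:dense} and \ref{prp:linear}}

For Proposition~\ref{prp:dense}, let $\rho$ be orthogonal to every $h_\alpha$, and put $H=1/F$. Differentiate $\la\rho,h_\alpha\ra=0$ in the slope coordinates at slope zero and intercept $u$. For a multi-index $j$ with $|j|=k$,
\[
H^{(k)}(u)\int x^j\rho(1,x)\,dQ=(-1)^kH^{(k)}(-u)\int x^j\rho(0,x)\,dQ\qquad(u\in\R).
\]
The derivative $H^{(k)}$ is bounded on $[0,\infty)$. It is unbounded on $(-\infty,0]$, because $H$ grows faster than any polynomial there. So both integrals vanish. Polynomials are dense in $L^2(Q)$, hence $\rho=0$.

For Proposition~\ref{prp:linear}, linear independence is an open condition. So $\cA_1$ is nonempty and relatively open in the support $\cA_0$, and it has positive mass. Let $(\alpha,\eta)\in\Theta$ with $\alpha\in\cA_1$, and choose coordinates of $z_\alpha$ that form a basis of its span. By maximality, the same coordinates form a basis at all nearby $\alpha'\in\cA_0$. The point $(\alpha,\eta)$ is a limit of points $(\alpha_l,\eta_l)$ with $\alpha_l\in\cA_0$ and $\eta_l\in\spn z_{\alpha_l}$. The coefficients of $\eta_l$ in these bases are bounded, by linear independence in $L^q(\mu)$. Passing to a convergent subsequence gives $\eta\in\spn z_\alpha$.\hfill$\square$

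\end{document}
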